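\documentclass[12pt]{amsart}
\usepackage{times,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\Ab}{\operatorname{\mathbf{Ab}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\alg}{{\operatorname{alg}}}
\newcommand{\num}{{\operatorname{num}}}

\newtheorem{Thm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rque}[thm]{Remark}

\begin{document}
\title{A short construction of the refined height pairing}
\author{Claude}
\date{Autonomous unpublished manuscript}
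\keywords{Height pairing, correspondences, alterations}
\subjclass[2010]{14C17, 14C25}

\begin{abstract}
For a regular proper variety over the function field of a smooth variety $B$, Kahn defined a height pairing on certain algebraic cycles, with values in $CH^1(B)$ up to $p$-isogeny. We give a short proof of its existence and basic properties, uniform in the ground field. One symmetry identity produces an integral pairing on the classes which come from admissible ones through correspondences. Alterations are used only afterwards, to show that these classes fill up Kahn's group up to a bounded power of $p$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $k$ be a field of exponential characteristic $p$, let $B$ be a smooth $k$-variety of dimension $\delta$ with function field $K$, and let $X$ be a regular proper $K$-variety of dimension $d$. To these data Kahn \cite{K} attached a pairing
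\begin{equation}\label{eq0}
\langle\,,\rangle:CH^i(X)^{[0]}\times CH^{d+1-i}(X)^{[0]}\to CH^1(B)
\end{equation}
in the category $\Ab[1/p]$ of abelian groups up to $p$-isogeny. A pairing $M\times N\to P$ in this category is an element of $\Hom(M\otimes N,P)\otimes \Z[1/p]$, and identities between such pairings are understood in this module. Our aim is a simpler proof of his theorem.

We first recall the groups involved. A \emph{family} is a regular scheme $\sY$, proper over $B$; we call it a \emph{model} of its generic fibre $Y$. A class $a\in CH^i(\sY)$ is \emph{admissible} if, for every subvariety $Z\subseteq B$ of codimension $\le 1$ and every $z\in CH_{\dim Z+i}(\sY_Z)$, the product of $z$ and $a$ has direct image $0$ in $CH_{\dim Z}(Z)=\Z$. For $Z=B$, this says that $a$ is numerically trivial on $Y$. The group $CH^i(X)^0$ consists of those $\alpha\in CH^i(X)$ such that $\pi^*\alpha$ has an admissible lift to $\sY$, for every family $\sY$ and every $K$-morphism $\pi:Y\to X$. Finally $\alpha\in CH^i(X)^{[0]}$ (resp.\ $\alpha\in CH^i(X)^{(0)}$) means that $n\alpha\in CH^i(X)^0$ for some power $n$ of $p$ (resp.\ for some $n\neq0$).

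\begin{Thm}[Kahn]\label{T1}
a) The group $CH^i(X)/CH^i(X)^{[0]}$ is finitely generated.

b) There is a unique pairing \eqref{eq0} with the following property. If $\pi:Y\to X$ is an alteration of degree $n$ and $f:\sY\to B$ is a model of $Y$, then
\begin{equation}\label{eq1}
n\langle\alpha,\beta\rangle=f_*(a\cdot b)
\end{equation}
on $CH^i(X)^0\times CH^{d+1-i}(X)^0$, where $a,b$ are admissible lifts of $\pi^*\alpha,\pi^*\beta$. If $X$ itself has a model $f:\sX\to B$, then $CH^i(X)^0$ is the image of the admissible classes of $CH^i(\sX)$, and $f_*(a\cdot b)$ defines a pairing of abelian groups which is independent of the model.

c) Correspondences $\theta$ between regular proper $K$-varieties preserve the groups $CH(-)^{[0]}$, and
$\langle\theta^*\alpha,\beta\rangle=\langle\alpha,\theta_*\beta\rangle$.

d) Let $\bar g:B'\to B$ be finite surjective, with $B'$ a smooth variety of function field $K'$. Assume that $X'=X_{K'}$ is regular and let $g:X'\to X$ be the projection. Then $g^*$ and $g_*$ preserve the groups $CH(-)^{[0]}$, formed over $B$ for $X$ and over $B'$ for $X'$, and
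\[
\bar g_*\langle g^*\alpha,\beta'\rangle=\langle\alpha,g_*\beta'\rangle,\qquad
\langle g^*\alpha,g^*\beta\rangle=\bar g^*\langle\alpha,\beta\rangle.
\]

e) We have $CH^i_\alg(X)\subseteq CH^i(X)^{(0)}\subseteq CH^i_\num(X)$. The second inclusion is an equality for $i=1,d$.
\end{Thm}

This is \cite[Th.~4.14]{K}, together with the properties established in Propositions 3.6, 3.8 and 4.12 and Theorem 5.6 of that paper. The comparisons with other pairings and the finer study of the case $i=1$ in \cite{K} are separate results, which we do not revisit.
\bigskip

The proof in \cite{K} starts with varieties that have a model; by Hironaka's theorem this settles characteristic $0$. In characteristic $p$ it builds one pairing for each prime $l\ne p$, compares these on common refinements of alterations, and glues them by a local-to-global theorem and the finite generation of Picard groups over finitely generated fields.

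We push admissible classes \emph{into} $X$ instead. Let $CH(X)^\flat$ be the group of classes $\gamma^*a_K$, where $a$ is admissible on an arbitrary family $\sY$, $a_K$ is its restriction to $Y$, and $\gamma$ is a correspondence between $X$ and $Y$. The height of $\gamma^*a_K$ against a second class can be computed on $\sY$. If the second class lies in $CH(X)^\flat$ too, the computation is symmetric: this is identity \eqref{sym}. Symmetry forces independence of all choices, and functoriality is built into the definition. No existence theorem for models or alterations has been used at this point. The outcome is a little more precise than Theorem \ref{T1} in positive characteristic.

\begin{Thm}\label{T2}
The subgroups $CH(X)^\flat\subseteq CH(X)^{[0]}$ are stable under correspondences. They carry pairings of abelian groups, with values in $CH^1(B)$, which satisfy the identity of Theorem \ref{T1} c) without inverting $p$. The quotient $CH(X)^{[0]}/CH(X)^\flat$ is killed by a power of $p$, and \eqref{eq0} is the unique extension of this integral pairing in $\Ab[1/p]$.
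\end{Thm}

Resolution of singularities, the pairings localised at $l$, their gluing and the finiteness of Picard groups thus drop out. Two further steps become shorter. Finite generation is proved by restricting to a closed fibre, so $B$ is neither compactified nor altered. For algebraically trivial cycles, a Stein factorisation replaces the construction of regular models of curves with sections in Liu's appendix to \cite{K}. The substantial results we quote are Fulton's intersection theory, Nagata's compactification theorem, Gabber's alteration theorem, the finite generation of cycles modulo numerical equivalence, and Matsusaka's theorem. The original proof relies on all of these as well. No statement of \cite{K} is used.
\bigskip

Several ideas below are borrowed. Admissible classes and Lemma \ref{l-adm} b) are from \cite[Def.~2.2, Prop.~2.8]{K}; they descend from Beilinson \cite{Be} and Bloch \cite{Bl}, and the case of a smooth morphism appears in R\"ossler--Szamuely \cite[Prop.~6.1]{RS}. Relative correspondences are those of Corti--Hanamura \cite{CH}. Lemma \ref{l-corr} b) corresponds to \cite[Lemmas 3.3 and 3.5]{K}, and \cite[Rem.~3.4]{K} already observes that associativity explains the first of these. Combining Gabber's theorem for several primes is familiar from \cite{Bo} and from the $p$-covers of \cite[\S4.4]{K}. The reduction of algebraic equivalence to curves follows \cite[\S5.2]{K} and \cite[Lemma 2.2.2]{Be}. Projection formulas for related height pairings are found in \cite[\S5]{Zh}, where they serve to define heights through alterations, and in \cite{Wi}. To our knowledge, the group $CH(X)^\flat$ and the construction based on it are new.

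\subsection*{Contents} Section \ref{s1} reduces the intersection theory we need to three rules. Section \ref{s2} constructs the integral pairing. Theorem \ref{T2} and parts a)--d) of Theorem \ref{T1} are proved in Section \ref{s3}, and part e) in Section \ref{s4}.

\subsection*{Notation and conventions} Schemes are separated and of finite type over a field, and varieties are integral. Regular schemes, including $X$ in Sections \ref{s2} and \ref{s3}, may be disconnected and are treated componentwise. We write $CH(U)$ for the total Chow group, and similarly $CH(X)^0=\bigoplus_i CH^i(X)^0$, etc. If $U$ is proper over $T$, the direct image $CH(U)\to CH(T)$ is denoted by $\tr_T$. For a $B$-scheme $\sY$ with generic fibre $Y$, the restriction $CH(\sY)\to CH(Y)$ is written $a\mapsto a_K$. It is surjective, and its kernel is generated by the subvarieties which do not dominate $B$.

\numberwithin{equation}{section}

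\section{Products over a regular scheme}\label{s1}

\subsection{Three rules} Let $S$ be smooth over a field $F$, with diagonal $\Delta$, and let $U,V$ be $S$-schemes. Fulton's refined product \cite[\S8.1]{F} is
\begin{align*}
CH_m(U)\times CH_n(V)&\to CH_{m+n-\dim S}(U\times_SV)\\
(u,v)&\mapsto u\cdot_Sv=\Delta^!(u\times v).
\end{align*}
For $U=V=S$ it is the intersection product, and we omit the index. For a morphism $\pi:U\to S$ and $v\in CH(S)$, we have $\pi^*v=[U]\cdot_Sv$. The following rules are contained in \cite[Th.~6.2, Th.~6.4, Prop.~8.1.1, Prop.~8.1.2]{F}.

\begin{itemize}
\item[(R1)] The product is commutative. In each variable it commutes with proper direct images, flat inverse images and refined Gysin maps.
\item[(R2)] If $V\to S$ is flat or is a regular embedding, then $u\cdot_S[V]$ is the flat or refined Gysin pull-back of $u$. In particular $u\cdot_S[S]=u$.
\item[(R3)] If $V$ and $W$ are schemes over a second smooth scheme $S'$, and $w\in CH(W)$, then $(u\cdot_Sv)\cdot_{S'}w=u\cdot_S(v\cdot_{S'}w)$.
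\end{itemize}

Rule (R3) says that the Gysin maps of the two diagonals commute on $u\times v\times w$; it allows us to drop parentheses. Rule (R1) contains the projection formula $\pi_*(u\cdot_S v)=\pi_*u\cdot v$ for $\pi$ proper and $v\in CH(S)$.

As in \cite[\S1.1]{K}, regular schemes over imperfect fields are handled by going down to the prime field.

\begin{lemma}\label{l-reg} The product extends to regular $S$, and {\rm (R1)--(R3)} remain valid. It does not depend on the ground field. It commutes with passage to a generic fibre, and with any extension of scalars which keeps $S$ regular.
\end{lemma}

\begin{proof} Pull-back along a flat morphism $S_1\to S$ of smooth schemes respects products, since
\[(u\cdot_S[S_1])\cdot_{S_1}([S_1]\cdot_Sv)=u\cdot_S[S_1]\cdot_Sv.\]
Now let $S$ be regular over $F$. Descend $S,U,V$ to a finitely generated subfield $F_1\subseteq F$; the descended $S$ is regular by faithful flatness. Spread them out over a variety over the prime field with function field $F_1$. After shrinking this variety, the spread of $S$ is regular, hence smooth over the prime field, so it has a product. Our Chow groups are the direct limits of those of the spreads, along flat pull-backs. The products therefore pass to the limit, together with the rules. The last two assertions hold by construction.

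If $S$ is smooth over $F$, we recover the former product. Indeed, by (R1) and (R2), either product makes $u\mapsto u\cdot_Sv$ a bivariant class for $V\to S$ which sends $[S]$ to $v$, and there is only one such class \cite[Prop.~17.3.1, Prop.~17.4.2]{F}.
\end{proof}

\subsection{Correspondences} Let $X,Y,W$ be regular schemes, proper over a scheme $T$; in practice $T$ is $B$ or $\Spec K$. A \emph{correspondence} $\gamma\in CH(X\times_TY)$ acts by
\[\gamma^*y=\tr_X(\gamma\cdot_Yy),\qquad \gamma_*x=\tr_Y(x\cdot_X\gamma).\]
Transposition exchanges the two actions. Inverse and direct images under $T$-morphisms are obtained from graphs, and multiplication by a class is obtained by placing it on the diagonal.

\begin{lemma}\label{l-corr}
a) Given $\theta\in CH(W\times_TX)$, put $\theta\gamma=\tr_{W\times_TY}(\theta\cdot_X\gamma)$. Then $(\theta\gamma)^*=\theta^*\gamma^*$ and $(\theta\gamma)_*=\gamma_*\theta_*$.

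b) Let $Z\subseteq T$ be closed and $z\in CH(X_Z)$. Put $\gamma_*z=\tr_{Y_Z}(z\cdot_X\gamma)$. Then
\[\tr_Z(z\cdot_X\gamma^*y)=\tr_Z(\gamma_*z\cdot_Yy)\quad\text{for all } y\in CH(Y).\]
\end{lemma}

\begin{proof} Use (R1) and (R3). In a), both $(\theta\gamma)^*y$ and $\theta^*\gamma^*y$ equal $\tr_W(\theta\cdot_X\gamma\cdot_Yy)$, and the second formula follows by transposition. In b), both sides equal $\tr_Z(z\cdot_X\gamma\cdot_Yy)$.
\end{proof}

\section{The integral pairing}\label{s2}

In this section $B$ may be any $k$-variety, and $CH^1(B)$ means $CH_{\delta-1}(B)$.

\subsection{Admissible classes}\label{s2.1} Let $\sY$ be a family. Call $a\in CH(\sY)$ admissible if its homogeneous components are so. Equivalently, the coefficient of $[Z]$ in
\[\tr_Z(z\cdot_\sY a)\]
is zero for every subvariety $Z\subseteq B$ of codimension $\le1$ and every $z\in CH(\sY_Z)$.

It is enough to test this on $z=[V]$, where $V$ is a subvariety mapping onto $Z$, since the other subvarieties give classes supported on proper closed subsets of $Z$. Consequently, \emph{if $B'\to B$ is a finite surjective morphism of varieties and $\sY$ is a family over $B'$, admissibility over $B'$ and over $B$ are the same}. Indeed, the images $Z'\subseteq B'$ and $Z\subseteq B$ of $V$ have equal codimension, and the two coefficients differ by the factor $[k(Z'):k(Z)]$.

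\begin{lemma}\label{l-adm} Let $\sY,\sY'$ be families and let $a\in CH(\sY)$ be admissible.

a) For any $\psi\in CH(\sY'\times_B\sY)$, the class $\psi^*a$ is admissible.

b) For $b\in CH(\sY)$, the codimension $1$ component of $\tr_B(a\cdot b)$ depends only on $b_K$. This defines a homomorphism $h_a:CH(Y)\to CH^1(B)$.

c) If $a'\in CH(\sY')$ is admissible and $\theta\in CH(Y\times_KY')$, then
\[h_a(\theta^*a'_K)=h_{a'}(\theta_*a_K).\]
\end{lemma}

\begin{proof} a) This is immediate from Lemma \ref{l-corr} b).

b) If $b_K=0$, then $b$ is a sum of images of classes $z\in CH(\sY_Z)$, for subvarieties $Z$ of codimension $1$. The component of dimension $\delta-1$ of each $\tr_Z(z\cdot_\sY a)$ vanishes by admissibility.

c) Lift $\theta$ to $\psi\in CH(\sY\times_B\sY')$. Then $\psi^*a'$ lifts $\theta^*a'_K$ and $\psi_*a$ lifts $\theta_*a_K$. Apply Lemma \ref{l-corr} b) with $Z=T=B$.
\end{proof}

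\subsection{Construction of the pairing} Let $X$ be regular and proper over $K$. We do not assume that it has a model.

\begin{defn} A \emph{presentation} of $\alpha\in CH(X)$ consists of a family $\sY$, an admissible class $a\in CH(\sY)$ and a correspondence $\gamma\in CH(X\times_KY)$ such that $\alpha=\gamma^*a_K$. We write $CH(X)^\flat$ for the set of classes which have a presentation.
\end{defn}

This set is a subgroup, as one sees by taking disjoint unions of families.

\begin{thm}\label{t-int}
a) The groups $CH(X)^\flat$ are stable under correspondences and consist of numerically trivial classes.

b) For $\alpha,\alpha'\in CH(X)^\flat$, the class
\[\langle\alpha,\alpha'\rangle=h_a(\gamma_*\alpha')\in CH^1(B)\]
is independent of the presentation $\alpha=\gamma^*a_K$. This pairing is bilinear and symmetric, and $\langle\theta^*\alpha,\beta\rangle=\langle\alpha,\theta_*\beta\rangle$ for every correspondence $\theta$.

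c) If $f:\sX\to B$ is a model of $X$, then $CH(X)^\flat$ is the set of the $a_K$ with $a\in CH(\sX)$ admissible. For $a,b$ admissible, $\langle a_K,b_K\rangle$ is the codimension $1$ component of $f_*(a\cdot b)$.
\end{thm}

\begin{proof} a) If $\alpha=\gamma^*a_K$, then $\theta^*\alpha=(\theta\gamma)^*a_K$. Moreover, for $x\in CH(X)$, Lemma \ref{l-corr} b) over $\Spec K$ gives $\deg(x\cdot\alpha)=\deg(\gamma_*x\cdot a_K)=0$.

b) Choose a presentation $\alpha'={\gamma'}^*a'_K$. Lemma \ref{l-adm} c), applied to the correspondence $({}^t\gamma)\gamma'$, reads
\begin{equation}\label{sym}
h_a(\gamma_*\alpha')=h_{a'}(\gamma'_*\alpha).
\end{equation}
The right hand side does not involve the presentation of $\alpha$. So the pairing is well defined and symmetric. It is additive in $\alpha'$, hence bilinear. Finally, the presentation of $\theta^*\alpha$ found in a) gives
\[\langle\theta^*\alpha,\beta\rangle=h_a(\gamma_*\theta_*\beta)=\langle\alpha,\theta_*\beta\rangle.\]

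c) Given $\alpha=\gamma^*a_K$, lift $\gamma$ to $\psi\in CH(\sX\times_B\sY)$. Then $\psi^*a$ is an admissible lift of $\alpha$, by Lemma \ref{l-adm} a). Conversely, an admissible class on $\sX$ and the diagonal of $X$ form a presentation, and this presentation yields the stated formula.
\end{proof}

\section{Passage to the refined height pairing}\label{s3}

\subsection{Covers} We use Gabber's theorem in the following form \cite[Th.~2.1]{IT}. \emph{For any proper $k$-variety $V$ and any prime $l\ne p$, there is an alteration $P\to V$ of degree prime to $l$, with $P$ a smooth projective variety over a finite extension of $k$.} Call a family \emph{special} if each of its components is an open subscheme of a smooth projective variety over a finite extension of $k$.

\begin{lemma}\label{l-cover} For any proper $B$-scheme $\sW$, there are a special family $\sY$, a $B$-morphism $\sigma:\sY\to\sW$, a class $e\in CH^0(\sY)$ and an integer $s\ge0$ such that $\sigma_*e=p^s[\sW]$.
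\end{lemma}

\begin{proof} By additivity we may assume $\sW$ integral. Compactify it over $k$ by Nagata's theorem, apply Gabber's theorem, and restrict to $\sW$. For each $l\ne p$ we get an alteration $\sY_l\to\sW$ of degree $n_l$ prime to $l$, with $\sY_l$ a special family. The ideal generated by the $n_l$ contains a power of $p$, so there is a finite sum $\sum e_ln_l=p^s$. Take the disjoint union of the $\sY_l$ which occur, and $e=\sum e_l[\sY_l]$.
\end{proof}

By Nagata's theorem, $X$ is the generic fibre of a proper $B$-scheme. The lemma therefore provides a \emph{cover} of $X$, by which we mean a special family $\sY$, a $K$-morphism $\pi:Y\to X$ and a class $e\in CH^0(\sY)$ with $\pi_*e_K=p^s[X]$ for some $s$. The projection formula gives
\begin{equation}\label{split}
p^s\alpha=\pi_*(e_K\cdot\pi^*\alpha)\quad\text{for all }\alpha\in CH(X).
\end{equation}

\subsection{Finite generation}

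\begin{lemma}\label{l-fg} If $\sY$ is a special family, $CH(Y)/CH(Y)^\flat$ is finitely generated.
\end{lemma}

\begin{proof} We may assume that $\sY$ is open in a variety $P$, smooth and projective over a finite extension of $k$. The map $CH(P)\to CH(Y)$ is onto, and $CH(P)$ is finitely generated modulo numerical equivalence \cite[Ex.~19.1.4]{F}. So it suffices to show that a numerically trivial class $\bar a\in CH^i(P)$ has admissible restriction $a$ to $\sY$.

Let $Z\subseteq B$ be a subvariety and $z\in CH_{\dim Z+i}(\sY_Z)$. Write $\tr_Z(z\cdot_\sY a)=n[Z]$. Choose a closed point $x$ in the regular locus $U$ of $Z$. Restrict $z$ over $U$ and put $z_x=[x]\cdot_Uz\in CH_i(\sY_x)$. The three rules give
\[n[x]=[x]\cdot_U\tr_U(z\cdot_\sY a)=\tr_x(z_x\cdot_\sY a)=\tr_x(z_x\cdot_P\bar a).\]
The fibre $\sY_x$ is proper over $k$, hence closed in $P$. Thus $n\deg x$ is the intersection number of $\bar a$ with an $i$-cycle of $P$, and $n=0$.
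\end{proof}

\begin{prop}\label{p-comp} Let $(\sY,\pi,e)$ be a cover of $X$.

a) A class $\alpha$ lies in $CH(X)^{[0]}$ if and only if $p^r\pi^*\alpha$ has an admissible lift to $\sY$ for some $r$.

b) The group $CH(X)/CH(X)^{[0]}$ is finitely generated.

c) There is a power $q$ of $p$ such that
\[q\,CH(X)^{[0]}\subseteq\pi_*CH(Y)^\flat\subseteq CH(X)^\flat\subseteq CH(X)^0.\]
\end{prop}

\begin{proof} The last two inclusions in c) follow from Theorem \ref{t-int} a) and c). Let $M\supseteq CH(X)^{[0]}$ be the group defined by the condition in a). By Theorem \ref{t-int} c), it is the inverse image under $\pi^*$ of the $p$-primary torsion of $CH(Y)/CH(Y)^\flat$. By Lemma \ref{l-fg}, $CH(X)/M$ is finitely generated and $p^r\pi^*M\subseteq CH(Y)^\flat$ for one integer $r$. Now \eqref{split} gives
\[p^{r+s}M\subseteq\pi_*CH(Y)^\flat\subseteq CH(X)^0.\]
Hence $M=CH(X)^{[0]}$, and we may take $q=p^{r+s}$.
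\end{proof}

\subsection{Proof of Theorem \ref{T2} and of Theorem \ref{T1} a), b), c)}
Part a) is Proposition \ref{p-comp} b). By Proposition \ref{p-comp} c), the inclusion $CH(X)^\flat\subseteq CH(X)^{[0]}$ is an isomorphism in $\Ab[1/p]$. So the pairing of Theorem \ref{t-int} has a unique extension in this category, namely
\[\big((\alpha,\beta)\mapsto\langle q\alpha,q\beta\rangle\big)\otimes q^{-2}.\]
This is our definition of \eqref{eq0}. For the same reason, an identity between such pairings may be checked after multiplying the arguments by a fixed power of $p$. Part c) thus follows from Theorem \ref{t-int} a) and b).

If $\pi$ is an alteration of degree $n$ as in b), we obtain
\[\langle\pi^*\alpha,\pi^*\beta\rangle=\langle\alpha,\pi_*\pi^*\beta\rangle=n\langle\alpha,\beta\rangle,\]
which is \eqref{eq1} by Theorem \ref{t-int} c). For each prime $l\ne p$ there is such an alteration with $n$ prime to $l$ (see the proof of Lemma \ref{l-cover}), so \eqref{eq1} determines the pairing after tensoring with $\Z_{(l)}$. An element of a $\Z[1/p]$-module is determined by these localisations. This proves uniqueness, in the form stated in \cite[Th.~4.14 a)]{K}.

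If $X$ has a model, taking $\pi=1_X$ in the definition of $CH(X)^0$ shows that $CH(X)^0\subseteq CH(X)^\flat$. The two groups are then equal, and the last assertion of b) is Theorem \ref{t-int} c). All the assertions of Theorem \ref{T2} have been proved along the way.\qed

\subsection{Base change: proof of Theorem \ref{T1} d)}
We may regard $X'$ as a regular proper $K$-scheme. A cover of $X'$ over $B'$ is also one over $B$, with the same admissible classes (\S\ref{s2.1}). By Proposition \ref{p-comp} a), the group $CH(X')^{[0]}$ is therefore the same over the two bases. Likewise, a presentation over $B'$ gives one over $B$, through the closed immersion $X'\times_{K'}Y\to X'\times_KY$. Since $\tr_B=\bar g_*\tr_{B'}$, the pairing of $X'$ over $B$ is the image under $\bar g_*$ of its pairing over $B'$. Part c), applied to the graph of $g$, now gives the assertions on $g^*$ and $g_*$ and the first formula.

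For the second formula, note that $\bar g$ is flat, being finite surjective between smooth varieties. Fix a cover $(\sY,\pi,e)$ of $X$. Lemma \ref{l-cover} over $B'$ gives $\sigma:\sY'\to\sY\times_BB'$ and $e'\in CH^0(\sY')$ with $\sigma_*e'=q'[\sY\times_BB']$, where $q'$ is a power of $p$. Let $\rho:\sY'\to\sY$ and $\pi':Y'\to X'$ be the induced morphisms. For $c\in CH(\sY)$, with flat pull-back $c_{B'}$, the rules give
\begin{equation}\label{bc}
\sigma_*(e'\cdot\rho^*c)=\sigma_*e'\cdot_\sY c=q'c_{B'}.
\end{equation}

By Proposition \ref{p-comp} c), after multiplying $\alpha$ and $\beta$ by a fixed power of $p$ we may assume that $\alpha=\pi_*a_K$ with $a\in CH^i(\sY)$ admissible, and that $\beta$, $g^*\alpha$, $g^*\beta$ have presentations over their respective bases. (The components of $\sY$ supplied by Lemma \ref{l-cover} have generic fibres of dimension $d$, or empty ones which we discard.) Let $b\in CH^{d+1-i}(\sY)$ lift $\pi^*\beta$, so that $\langle\alpha,\beta\rangle=\tr_B(a\cdot b)$. The class $e'\cdot\rho^*a$ is admissible by Lemma \ref{l-adm} a) and \S\ref{s2.1}. By \eqref{bc}, $\pi'_*$ sends its generic fibre to $q'g^*\alpha$. Since $\rho^*b$ lifts ${\pi'}^*g^*\beta$, this presentation yields
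\[q'\langle g^*\alpha,g^*\beta\rangle=\tr_{B'}\big(e'\cdot\rho^*(a\cdot b)\big)=q'\tr_{B'}\big((a\cdot b)_{B'}\big)=q'\bar g^*\langle\alpha,\beta\rangle,\]
by \eqref{bc} again and flat base change \cite[Prop.~1.7]{F}.\qed

\begin{rque} Since $g_*g^*=[K':K]$, a class lies in $CH(X)^{(0)}$ if and only if its pull-back lies in $CH(X')^{(0)}$. This is the form in which \cite[Prop.~3.9 (iii)]{K} passes to generic fibres. The same statement with $[0]$ for $(0)$, which \cite[Prop.~4.12 c)]{K} might suggest, fails. Take the elliptic curve $y^2=x^3-t^2x$, with $B=\Spec\C[t]$ and $\alpha=[(0,0)]-[\infty]$. The fibre of the minimal model at $t=0$ has type $I_0^*$. On its four reduced components, the closure of $\alpha$ has degrees $1,-1,0,0$, whereas a vertical divisor has four degrees of equal parity. So $\alpha$ has no admissible lift. It acquires one over $\C[\sqrt t]$, where the curve becomes constant.
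\end{rque}

\subsection{Imperfect ground fields} The proofs above apply to any $k$. For imperfect $k$, however, \cite[\S4.6]{K} defines the group and the pairing by extending scalars to the perfect closure $k'$. This presupposes that $X'=X\otimes_kk'$ is regular. Let us check that the two definitions then agree.

Take a cover $(\sY,\pi,e)$ of $X$, with $e=\sum e_j[\sY_j]$ and $\sY_j$ smooth over a finite extension $k_j$ of $k$. Let $k'_j$ and $m_j$ be the residue field and the length of the local Artinian ring $k_j\otimes_kk'$. The schemes $\sY'_j=\sY_j\otimes_{k_j}k'_j$ and the class $e'=\sum m_je_j[\sY'_j]$ form a cover of $X'$, because $e'$ is the pull-back of $e$ to $\sY\otimes_kk'$.

Extension of scalars from $k_j$ to $k'_j$ is bijective on Chow groups tensored with $\Z[1/p]$. It respects products, and changes the coefficients of \S\ref{s2.1} only by nonzero factors. So it preserves and detects admissibility, and Proposition \ref{p-comp} a) shows that $CH(X)^{[0]}$ is the inverse image of $CH(X')^{[0]}$. Lastly, if $a,b$ are admissible lifts of $\pi^*\alpha,\pi^*\beta$, then \eqref{split} gives $p^s\langle\alpha,\beta\rangle=\tr_B(e\cdot a\cdot b)$. Extension of scalars turns this into the same formula for the cover of $X'$.

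\section{Algebraically trivial cycles}\label{s4}

\subsection{Curves}

\begin{lemma}\label{l-curve} Let $C$ be a regular proper integral curve over $K$. Every $\alpha\in CH^1(C)$ of degree $0$ has a nonzero multiple in $CH(C)^\flat$.
\end{lemma}

\begin{proof} Choose an alteration $\pi:Y\to C$ such that $Y$ has an integral model $f:\sY\to B$, as in the proof of Lemma \ref{l-cover}. Since $\pi_*\pi^*\alpha=(\deg\pi)\alpha$, we may assume $C=Y$, and we look for an admissible lift of a multiple of $\alpha$. By \S\ref{s2.1} we may replace $B$ by $\Spec f_*\sO_\sY$. Then $B$ is normal, the fibres of $f$ are connected, and $K$ is algebraically closed in $K(Y)$. So $Y$ is geometrically irreducible, and the fibres of $f$ are irreducible over a dense open subset of $B$ \cite[Th.~9.7.7]{EGA}.

Let $a$ be a divisor on $\sY$ lifting $\alpha$, and let $x\in B$ be a point of codimension $1$. Over the discrete valuation ring $\sO_{B,x}$, the scheme $\sY$ is a regular proper flat curve. Write its special fibre as $\sum F_j$, where the $F_j$ are the irreducible components taken with their multiplicities. The admissibility condition for $Z=\overline{\{x\}}$ asks that the degrees $a\cdot F_j$ all vanish.

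We now use the argument of Zariski's lemma. From $F_j\cdot\sum_mF_m=0$ we get
\[\Big(\sum_jt_jF_j\Big)^2=-\sum_{j<m}(t_j-t_m)^2\,F_j\cdot F_m\]
for all rational $t_j$. As the fibre is connected, the kernel of the symmetric matrix $(F_j\cdot F_m)$ is spanned by $(1,\dots,1)$. Its image therefore consists of the vectors with sum $0$. Since $\sum_ja\cdot F_j=\deg\alpha=0$, there is a rational combination $D_x$ of the $F_j$ with $(a+D_x)\cdot F_j=0$ for all $j$.

We take $D_x=0$ when the fibre is irreducible, which is the case for all but finitely many $x$. The closure $\bar D_x$ in $\sY$ meets neither $Y$ nor the fibres over the other points of codimension $1$. Clearing denominators in $a+\sum_x\bar D_x$ thus gives an admissible lift of a nonzero multiple of $\alpha$.
\end{proof}

\subsection{Proof of Theorem \ref{T1} e)}
By Proposition \ref{p-comp} c), $CH(X)^{(0)}$ is the group of classes with a nonzero multiple in $CH(X)^\flat$. Such classes are numerically trivial by Theorem \ref{t-int} a).

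Let $\alpha\in CH^i(X)$, and assume only that $\alpha$ becomes algebraically trivial over an algebraic closure $\bar K$. By \cite[Ex.~10.3.2]{F}, $\alpha_{\bar K}$ is a finite sum of differences $\gamma_{c_0}-\gamma_{c_1}$. Here $C$ is a smooth projective connected $\bar K$-curve, $c_0,c_1\in C(\bar K)$, and $\gamma_c$ is the Gysin restriction of $\gamma\in CH(X_{\bar K}\times C)$ to the fibre over $c$. These data and this equality are defined over a finite extension $L$ of $K$. Regard each of the resulting $L$-curves $C$ as a regular proper $K$-curve. As $X_L\times_LC=X\times_KC$, each $\gamma$ is a correspondence over $K$. Taking direct images in $X$ and using (R2), we find
\[[L:K]\,\alpha=\sum\gamma^*([c_0]-[c_1]).\]
Lemma \ref{l-curve} and Theorem \ref{t-int} a) show that $\alpha\in CH^i(X)^{(0)}$.

It remains to recall why, for $i=1,d$, a numerically trivial $\alpha$ has a nonzero multiple which is algebraically trivial over $\bar K$. If $i=d$, the $0$-cycle $\alpha_{\bar K}$ has the same degree on all connected components of $X_{\bar K}$, since they are conjugate. This degree is $0$, and any two points of one component are joined by a chain of curves. If $i=1$, then $\alpha$ is the class of a line bundle, which stays numerically trivial on $X_{\bar K}$ by the projection formula. On a proper scheme over an algebraically closed field, a numerically trivial line bundle has a positive power algebraically equivalent to zero: this is Matsusaka's theorem, in the form of \cite[Exp.~XIII, Th.~4.6]{SGA6}.\qed

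\end{document}
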